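# Advance of Planetary Perihelion beyond the Post-Newtonian Approximation: Sharp Bounds from the Energy Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact expression for the advance of the perihelion in a general static, spherically symmetric metric. It holds for any eccentricity and is written in terms of the Einstein tensor along the orbit. We use it to prove that, under the strong energy condition, the Schwarzschild metric gives the largest advance compatible with given total mass and apsides, and that equality forces the metric to be Schwarzschild outside the perihelion. We also obtain a charged version and a sharp lower bound inside fluid stars.

## 1. Introduction

The advance of the perihelion in the Schwarzschild metric is known exactly. For an orbit with semi-latus rectum $l$ and eccentricity $\epsilon$, the angle between successive perihelia is Darwin's integral [1],

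$$\Delta\varphi_{\rm S}=\int_0^{2\pi}\left[1-\frac{2M}{l}(3+\epsilon\cos\chi)\right]^{-1/2}d\chi,\qquad l>(6+2\epsilon)M. \tag{1}$$

Real central bodies, however, are surrounded by matter and fields whose distribution is poorly known. It is therefore useful to have results that hold for every static, spherically symmetric metric.

Larrañaga and Cabarique [2] proposed a formula for such metrics through order $(v/c)^4$, extending an area argument of Cornbleet [3]. Their formula reproduces Einstein's value $6\pi M/l$, although Section 4 shows that its corrections to this value are not those of the geodesic equation. Systematic expansions for large or nearly circular orbits have since been developed to arbitrary order [4, 5, 6]. For quasi-circular orbits there are exact formulae by Schmidt [7] and by Harada, Igata, Saida and Takamori [8]. The latter authors wrote the advance in terms of the Einstein tensor. They showed that, for weak fields and diffuse matter, an advance above the vacuum value requires a violation of the strong energy condition. This is the relativistic form of the retrograde effect of extended mass [9]. Eccentricity was included in [8] perturbatively, for nearly homogeneous matter, and was studied in [10] numerically, in particular models.

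In this paper we extend the formula of [8] to every eccentricity and deduce a sharp inequality. In any asymptotically flat, static, spherically symmetric spacetime of total mass $M$ that satisfies the strong energy condition, every bound orbit with $l>(6+2\epsilon)M$ obeys

$$\Delta\varphi\le\Delta\varphi_{\rm S},$$

with equality only if the metric is Schwarzschild outside the perihelion. This covers the whole range in which (1) is defined. The field may be strong, the matter dense and anisotropic, and the central object arbitrary. To our knowledge this inequality is new, as are its local, quantitative and charged versions given below.

## 2. Static Spherically Symmetric Metric

With $G=c=1$, the line element is

$$ds^2=A(r)\,dt^2-\frac{dr^2}{f(r)}-r^2d\vartheta^2-r^2\sin^2\vartheta\,d\varphi^2,\qquad f=1-\frac{2m(r)}{r}, \tag{2}$$

where $A\in C^2$ and $f\in C^1$ are positive in the region considered. We denote the orthonormal components of the Einstein tensor by $8\pi\rho$, $8\pi p_r$ and $8\pi p_t$, so any cosmological constant is counted as matter. We define

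$$\rho_A=\rho+p_r+2p_t,\qquad \sigma=\sqrt{f/A},\qquad K=\tfrac12r^2\sigma A' ,$$

where a prime means $d/dr$. The function $K$ is the Komar mass inside radius $r$. The standard field equations are

$$8\pi r^2\rho=1-f-rf',\qquad 8\pi r^2p_r=f-1+\frac{rfA'}{A},\qquad 4\pi r^2\rho_A=\sigma K'. \tag{3}$$

The second of them gives

$$\mu\equiv\sigma K=m+4\pi r^3p_r, \tag{4}$$

and the sum of the first two gives $4\pi r(\rho+p_r)=-A\sigma\sigma'$.

We now put $u=1/r$ and introduce a radial coordinate $\xi$, increasing inwards, by

$$d\xi=\frac{du}{\sigma},\qquad\text{so that}\qquad \frac{d}{d\xi}=-r^2\sigma\frac{d}{dr}.$$

In this coordinate the preceding relations become

$$u_\xi=\sigma,\qquad A_\xi=-2K,\qquad K_\xi=-4\pi r^4\rho_A,\qquad A\sigma_\xi=4\pi r^3(\rho+p_r). \tag{5}$$

The strong energy condition includes the inequalities

$$\rho+p_r\ge0,\qquad \rho_A\ge0, \tag{6}$$

and these are the only part of it that we need. By (5), they imply that $u$ is a convex function of $\xi$ and that $K$ does not increase inwards.

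We call the metric asymptotically flat with mass $M$ if $A\to1$, $f\to1$ and $K\to M$ as $r\to\infty$. Under the usual fall-off conditions $M$ is the ADM mass.

## 3. The Advance of the Perihelion

### 3.1 Exact Expression

An equatorial timelike geodesic has constants of motion $E=A\dot t$ and $L=r^2\dot\varphi$, and satisfies $E^2/A-\dot r^2/f-L^2u^2=1$. With $\lambda=1/L^2$ this reads

$$\left(\frac{d\xi}{d\varphi}\right)^2=\lambda E^2-V,\qquad V=A\,(u^2+\lambda). \tag{7}$$

By a bound orbit we mean a geodesic with $L\ne0$ that oscillates between two simple turning points $r_p<r_a$. We define $l$ and $0<\epsilon<1$ by

$$u_p=\frac{1+\epsilon}{l},\qquad u_a=\frac{1-\epsilon}{l}.$$

These are geometric quantities, because $r$ is the areal radius. The angle between successive perihelia is $\Delta\varphi$, and the advance is $\Delta\varphi-2\pi$. The equality of $V$ at the two turning points implies

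$$A_p<A_a,\qquad \lambda+u_p^2=\frac{u_p^2-u_a^2}{1-A_p/A_a}. \tag{8}$$

Let $H=\frac12V_{\xi\xi}$. Differentiating twice gives

$$H=\tfrac12A_{\xi\xi}(u^2+\lambda)+2A_\xi u\sigma+A\sigma^2+Au\sigma_\xi ,$$

and equations (4) and (5) turn this into

$$H=A\sigma^2-4K\sigma u+S=1-\frac{6m}{r}-16\pi r^2p_r+S, \tag{9}$$

where

$$S=4\pi r^2\left[(\rho+p_r)+(1+\lambda r^2)\rho_A\right]. \tag{10}$$

No derivative of the density or of the pressures appears, which is the reason for using $\xi$ instead of $u$.

As in Darwin's treatment of the vacuum case, we introduce an anomaly $\chi$:

$$\xi(\chi)=\frac{\xi_p+\xi_a}{2}+b\cos\chi,\qquad b=\frac{\xi_p-\xi_a}{2}.$$

The right-hand side of (7) vanishes at $\xi_a$ and $\xi_p$. Newton's interpolation formula therefore gives

$$Z\equiv\lambda E^2-V=(\xi-\xi_a)(\xi_p-\xi)\,\bar H=b^2\sin^2\chi\;\bar H(\chi), \tag{11}$$

where $\bar H(\chi)=V[\xi_a,\xi(\chi),\xi_p]$ is the second divided difference of $V$. It is continuous, and it is positive for all $\chi$ because the turning points are simple.

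The Hermite–Genocchi formula [11] expresses the second divided difference of a $C^2$ function as the integral of its second derivative over the triangle $t_0,t_1,t_2\ge0$, $t_0+t_1+t_2=1$. In our case,

$$\bar H(\chi)=2\iint H\big(t_0\xi_a+t_1\xi(\chi)+t_2\xi_p\big)\,dt_1\,dt_2 . \tag{12}$$

Thus $\bar H$ is an average of $H$, in which each $t_i$ has mean $1/3$. Equivalently, it is the average over $[\xi_a,\xi_p]$ with the piecewise linear weight that vanishes at the ends and has its peak, of height $1/b$, at $\xi(\chi)$. Substituting (11) in (7) gives $(d\chi/d\varphi)^2=\bar H$, and we obtain our first result.

**Theorem 1.** *For every bound orbit of the metric (2),*

$$\Delta\varphi=\int_0^{2\pi}\frac{d\chi}{\sqrt{\bar H(\chi)}}, \tag{13}$$

*where $\bar H$ is the average (12) of*

$$H=1-\frac{6m}{r}+4\pi r^2\left[\rho-3p_r+\left(1+\frac{r^2}{L^2}\right)\rho_A\right].$$

On a circular orbit $V_\xi=0$, that is,

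$$1+\lambda r^2=\frac{rf}{\mu}. \tag{14}$$

Near a stable circular orbit (13) tends to $2\pi/\sqrt H$. Together with (14), this is the formula of Harada et al. [8, eqs. (2.13), (3.11), (3.12)].

Equation (13) also gives an approximation with a controlled error. Integrating by parts twice, with vanishing boundary terms, we have

$$\int_0^\pi\frac{Z\,d\chi}{\sin^2\chi}=-b\int_0^\pi Z_\xi\cos\chi\,d\chi=2b^2\int_0^\pi H\sin^2\chi\,d\chi .$$

Hence the mean of $\bar H$ over $\chi$ is

$$h=\frac2\pi\int_0^\pi H(\xi(\chi))\sin^2\chi\,d\chi .$$

Let $h_-=\min\bar H$. If we expand $\bar H^{-1/2}$ about $h$, the linear term integrates to zero, and the remainder lies between $0$ and $\frac38h_-^{-5/2}(\bar H-h)^2$. Suppose that $H$ has Lipschitz constant $\Gamma$ in $\xi$. Then (12) gives $|\bar H(\chi)-\bar H(\pi/2)|\le\frac13b\Gamma|\cos\chi|$. Since the mean minimizes the quadratic deviation, $\int_0^{2\pi}(\bar H-h)^2d\chi\le\pi b^2\Gamma^2/9$. Therefore

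$$0\le\Delta\varphi-\frac{2\pi}{\sqrt h}\le\frac{\pi\,b^2\Gamma^2}{24\,h_-^{5/2}} . \tag{15}$$

This is a nonperturbative counterpart of the first-order integral formula of Adkins and McDonnell [12].

### 3.2 Upper Bound

Fix a radius $R\ge r_a$ and suppose that (6) holds for $r_p\le r\le R$. We rescale $t$ so that $\sigma(R)=1$, and define

$$M=m(R)+4\pi R^3p_r(R),\qquad \alpha=1+8\pi R^2p_r(R). \tag{16}$$

Then $K(R)=M$ and $A(R)=\alpha-2M/R$. In an asymptotically flat metric we also allow $R=\infty$, with $\alpha=1$ and $M$ the total mass.

By (5) and (6), $\sigma\ge1$ and $K\le M$ on $[r_p,R]$. Since $A_p<A_a$, the function $K$ is positive somewhere on the orbit, so $M>0$. It follows that $dA/du=-2K/\sigma\ge-2M$, and hence

$$A\ge\alpha-2Mu. \tag{17}$$

Now assume that

$$\alpha l>(6+2\epsilon)M. \tag{18}$$

Because $6+2\epsilon>4(1+\epsilon)$, this implies $\alpha>4Mu$ on the whole orbit. We then have

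$$(\alpha-2Mu)\sigma^2-4Mu\sigma-(\alpha-6Mu)=(\sigma-1)\left[(\sigma+1)(\alpha-2Mu)-4Mu\right]\ge2(\sigma-1)(\alpha-4Mu).$$

Using this and (17) in (9), we find

$$H\ge\alpha-6Mu+S+2(\sigma-1)(\alpha-4Mu)+4(M-K)\sigma u . \tag{19}$$

Each of the last three terms is non-negative.

Next we take the average (12). Its argument can be written as $(1-w)\xi_a+w\xi_p$, with $w=t_2+\frac12t_1(1+\cos\chi)$. The convexity of $u(\xi)$ gives

$$u\big((1-w)\xi_a+w\xi_p\big)\le(1-w)u_a+wu_p. \tag{20}$$

The mean of $w$ is $(3+\cos\chi)/6$, so the average of $u$ is at most $(3+\epsilon\cos\chi)/(3l)$.

For every position of its peak, the piecewise linear weight is at least $\min(\xi-\xi_a,\xi_p-\xi)/(2b^2)$. The average of $S$ is therefore at least

$$S_*=\frac1{2b^2}\int_{\xi_a}^{\xi_p}\min(\xi-\xi_a,\xi_p-\xi)\,S\,d\xi\ \ge0, \tag{21}$$

a number that measures the matter crossed by the orbit. Altogether,

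$$\bar H(\chi)\ge\alpha+S_*-\frac{2M}{l}(3+\epsilon\cos\chi)>0 .$$

Equation (13) now gives $\Delta\varphi\le D(\alpha+S_*,M)\le D(\alpha,M)$, where

$$D(\alpha,M)=\int_0^{2\pi}\left[\alpha-\frac{2M}{l}(3+\epsilon\cos\chi)\right]^{-1/2}d\chi . \tag{22}$$

It remains to examine the case $\Delta\varphi=D(\alpha,M)$. The last three terms of (19) must then have zero average. They are continuous and the weight is positive in $(\xi_a,\xi_p)$, so they vanish on the orbit. In particular $\sigma(r_p)=1$ and $K(r_p)=M$. Both functions are monotone and take these same values at $R$, so they are constant on $[r_p,R]$. Hence $A=f=\alpha-2Mu$ there. Conversely, for this metric $H=\alpha-6Mu$ and $\xi-u$ is constant, so $\Delta\varphi=D(\alpha,M)$. We have proved our main result.

**Theorem 2.** *Suppose that (6) holds for $r_p\le r\le R$, where $R\ge r_a$, and that the orbit satisfies (18). Then*

$$\Delta\varphi\le D(\alpha+S_*,M)\le D(\alpha,M). \tag{23}$$

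*The equality $\Delta\varphi=D(\alpha,M)$ holds if and only if, after rescaling $t$, $A=f=\alpha-2M/r$ on $[r_p,R]$.*

*In particular, suppose that the metric is asymptotically flat with mass $M$ and satisfies the strong energy condition for $r\ge r_p$. If $l>(6+2\epsilon)M$, then $\Delta\varphi\le\Delta\varphi_{\rm S}$, with equality if and only if the metric is Schwarzschild for $r\ge r_p$.*

With $R=r_a$ the theorem involves only the shell swept by the orbit. For $\alpha\ne1$ the extremal metric has the form of Letelier's string cloud [13]. For the Einstein clusters of [10] we have $p_r=0$, so the advance is at most the Schwarzschild value for the mass $m(r_a)$, whatever the density profile and the eccentricity.

Neither inequality in (6) can be omitted. For the first, take $K\equiv M$, so that $\rho_A=0$, and let $\sigma$ fall from $1$ to a constant $\sigma_0<1$ on crossing a distant layer inwards. Orbits enclosed by the layer with $l\gg M$ have $H$ close to $\sigma_0^2$. Then $\Delta\varphi$ is close to $2\pi/\sigma_0$, while $\Delta\varphi_{\rm S}$ is close to $2\pi$.

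The second inequality cannot be replaced even by the dominant energy condition. To see this, take a small $\gamma>0$ and, for $r>10M$,

$$A=f=1-2Mu+\gamma\,g(u),\qquad g(u)=u\int_0^u\frac{dv}{1+(200Mv)^4}.$$

The total mass is $M$. With $z=200Mu$, equations (3) give

$$8\pi\rho=\frac{\gamma u^4}{1+z^4},\qquad p_r=-\rho,\qquad p_t=\frac{1-z^4}{1+z^4}\,\rho ,$$

so the dominant energy condition holds. For small $\gamma$ there is a stable circular orbit at $r=100M$. There $g\le u^2$, $0<g_u\le2u$ and $g_{uu}=-30/289$, while (14) gives $1+\lambda r^2\ge98$. Hence

$$H-(1-6Mu)=\gamma\left[g+2ug_u+\tfrac12(u^2+\lambda)g_{uu}\right]\le\gamma u^2\left(5-\frac{1470}{289}\right)<0,$$

and nearby bound orbits have $\Delta\varphi>\Delta\varphi_{\rm S}$.

### 3.3 Lower Bound

A lower bound needs some control on the concentration of the matter. Suppose that on $[r_p,r_a]$

$$m>0,\qquad 4\pi r^3\rho\le3m,\qquad p_r\ge0,\qquad p_t\le p_r. \tag{24}$$

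These conditions hold in any regular perfect fluid star with non-negative pressure and a non-negative density that is positive at the centre and does not increase outwards. They imply $\mu>0$, $4\pi r^3\rho_A\le3\mu$ and $4\pi r^3(\rho+p_r)\le3\mu$.

Put $y=r^2$. Then $d(1/A)/dy=-K/(\sigma A^2r^3)$, and (5) gives

$$r\frac{d}{dr}\ln\frac{K}{\sigma A^2r^3}=\left(\frac{4\pi r^3\rho_A}{\mu}-3\right)+\frac{4\pi r^3(\rho+p_r)-4\mu}{rf}<0 .$$

Thus $1/A$ is convex in $y$. The function $\lambda E^2/A-\lambda$ equals $1/y$ at both turning points, so it lies below the chord $(y_a+y_p-y)/(y_ay_p)$. Since $f<1$, between the turning points we have

$$\left(\frac{du}{d\varphi}\right)^2=f\left(\frac{\lambda E^2}{A}-\lambda-\frac1y\right)<\frac{(y-y_p)(y_a-y)}{y\,y_ay_p}.$$

Integrating, with $|du|=dy/(2y^{3/2})$, gives

$$\Delta\varphi>\sqrt{y_ay_p}\int_{y_p}^{y_a}\frac{dy}{y\sqrt{(y-y_p)(y_a-y)}}=\pi .$$

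For circular orbits approaching the centre of a star, (9) and (14) give $H\to4$. Small, nearly circular orbits therefore have $\Delta\varphi$ arbitrarily close to $\pi$.

**Theorem 3.** *Every bound orbit on which (24) holds has $\Delta\varphi>\pi$, and the constant $\pi$ cannot be increased.*

For such a star of mass $M$, and $l>(6+2\epsilon)M$, Theorems 2 and 3 give $\pi<\Delta\varphi\le\Delta\varphi_{\rm S}$. This is the relativistic counterpart of the Newtonian range $\pi\le\Delta\varphi\le2\pi$ familiar from stellar dynamics [14].

## 4. Particular Cases

The three families below have $A=f$. For them we can take $\xi=u=(1+\epsilon\cos\chi)/l$, and $\bar H=V[u_a,u,u_p]$ is elementary. We write $x=M/l$, with $M>0$.

### 4.1 Schwarzschild Metric

Here $A=f=1-2Mu$ and $H=1-6Mu$, so that

$$\bar H=1-2x(3+\epsilon\cos\chi).$$

Equation (13) reduces to (1), and its expansion is the known result

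$$\Delta\varphi_{\rm S}=2\pi+6\pi x+\frac{3\pi}{2}(18+\epsilon^2)x^2+O(x^3). \tag{25}$$

In (15) we have $h=1-6x$ and $b\Gamma=6\epsilon x$. The error bound is $\frac32\pi\epsilon^2x^2+O(x^3)$, which by (25) is the true error at this order. The constant $\pi/24$ is therefore optimal.

We can now turn Theorem 2 into a bound on the mass. Gauss's formula [15] states that

$$\int_0^{\pi/2}\frac{d\theta}{\sqrt{X^2\cos^2\theta+Y^2\sin^2\theta}}=\frac{\pi}{2\,{\rm AGM}(X,Y)},$$

where the arithmetic-geometric mean satisfies ${\rm AGM}(X,Y)\ge\sqrt{XY}$. Putting $\chi=2\theta$ in (22), we obtain

$$D(\alpha,M)\le2\pi\left[(\alpha-6x)^2-4\epsilon^2x^2\right]^{-1/4}.$$

Consider any asymptotically flat metric satisfying (6) for $r\ge r_p$, and let $\eta=(2\pi/\Delta\varphi)^4$. If $l>(6+2\epsilon)M$, then (23) gives

$$1+S_*\le6x+\sqrt{\eta+4\epsilon^2x^2}. \tag{26}$$

When $M$ is known, this bounds the matter crossed by the orbit without any model for its distribution.

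With $S_*$ omitted, (26) also holds for $l\le(6+2\epsilon)M$, since then $6x+2\epsilon x\ge1$. Its right-hand side increases with $x$. Solving for $x$, we conclude that every bound orbit with $\Delta\varphi>2\pi$ satisfies

$$M\ge\frac{(1-\eta)\,l}{6+2\sqrt{\epsilon^2+(9-\epsilon^2)\eta}}. \tag{27}$$

To leading order in the advance, the right-hand side is $l(\Delta\varphi-2\pi)/(6\pi)$. Einstein's formula thus becomes a rigorous lower bound on the total mass.

The second-order coefficient in (25) agrees with [4, 6] and corrects the value $2\pi(2+\epsilon^2)$ of [2]. The difference is not explained by the truncation of $g_{rr}$ made there. That truncation multiplies the integrand of (1) by $(1-4M^2u^2)^{1/2}$ and would give $\pi(23-\epsilon^2/2)$.

### 4.2 Reissner–Nordström Metric

For $A=f=A_Q\equiv1-2Mu+Q^2u^2$ and a neutral test particle, equations (8) and (9) give

$$\lambda_Q=\frac{l^2-(3+\epsilon^2)Ml+2(1+\epsilon^2)Q^2}{l^2(Ml-Q^2)},\qquad H_Q=1+Q^2\lambda_Q-6Mu+6Q^2u^2,$$

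and therefore

$$\bar H_Q=1+Q^2\lambda_Q-2x(3+\epsilon\cos\chi)+\frac{Q^2}{l^2}\left(6+\epsilon^2+4\epsilon\cos\chi+\epsilon^2\cos^2\chi\right). \tag{28}$$

The condition $A_p<A_a$ means $Ml>Q^2$, so the numerator and the denominator of $\lambda_Q$ are both positive. The numerator increases with $Q^2$ and the denominator decreases. Hence $\bar H_Q$ increases with $Q^2$ for every $\chi$, and the exact advance at fixed $M$, $l$ and $\epsilon$ is a strictly decreasing function of $Q^2$.

This metric also has an extremal property. Consider an asymptotically flat metric of mass $M$ such that, for $r\ge r_p$,

$$\rho+p_r\ge0,\qquad 4\pi r^4\rho_A\ge Q^2. \tag{29}$$

These conditions hold when the source in that region is the field of a central charge $Q$ together with neutral matter obeying the strong energy condition. As before, $M>0$. Suppose that $r_p\ge\max(4M,2Q^2/M)$, and that the Reissner–Nordström metric has a bound orbit with the same apsides.

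Choose $\xi=0$ at infinity. Since $\sigma\ge1$ does not decrease inwards, $\xi\ge u/\sigma$, and (5) gives

$$K\le M-Q^2\xi\le M-\frac{Q^2u}{\sigma}. \tag{30}$$

Because $M\ge2Q^2u$, the function $z(M-Q^2uz)$ increases on $0\le z\le1$. Taking $z=1/\sigma$ gives $K/\sigma\le M-Q^2u$, that is, $dA/du\ge dA_Q/du$. Consequently $A\ge A_Q>0$. Since $dA_Q/du<0$, we also have $d\ln A/du\ge d\ln A_Q/du$. Thus $A_p/A_a$ is at least its Reissner–Nordström value, and (8) gives $\lambda\ge\lambda_Q$.

Inserting these estimates in (9), we obtain

$$H\ge A_Q\sigma^2-4M\sigma u+4Q^2u^2+Q^2(u^2+\lambda_Q)\ge H_Q(u)+2(\sigma-1)(1-4Mu+Q^2u^2).$$

The last term is non-negative because $r\ge4M$. The function $H_Q$ decreases with $u$ in the range $2Q^2u\le M$, so (20) gives $\bar H\ge\bar H_Q$ for every $\chi$.

If the two angles (13) are equal, then $\sigma=1$ and (30) is an equality on the orbit. The monotonicity of $\sigma$ and of $K+Q^2\xi$ then gives $\sigma=1$ and $K=M-Q^2u$ for all $r\ge r_p$, so $A=f=A_Q$ there. This proves the charged version of our main result.

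**Theorem 4.** *Suppose that an asymptotically flat metric of mass $M$ has a bound orbit with $r_p\ge\max(4M,2Q^2/M)$ and satisfies (29) for $r\ge r_p$. If the Reissner–Nordström metric with parameters $M,Q$ has a bound orbit with the same apsides, then $\Delta\varphi\le\Delta\varphi_{\rm RN}$. Equality holds if and only if the two metrics coincide for $r\ge r_p$.*

Finally, expanding (13) and (28) at fixed $\kappa=Q^2/M^2$ gives

$$\Delta\varphi_{\rm RN}=2\pi+\pi(6-\kappa)x+\frac\pi4\left[6(18+\epsilon^2)-2\kappa(24+\epsilon^2)-\kappa^2\right]x^2+O(x^3).$$

This agrees with Wang and Jia [4, eq. (48)], who found the retrograde effect of the charge perturbatively. The leading charge term, $-\pi Q^2/(Ml)$, is absent from [2].

### 4.3 Schwarzschild–de Sitter and Schwarzschild–Anti de Sitter Metrics

Let $A=f=1-2M/r-\Lambda r^2/3$, and let $a=l/(1-\epsilon^2)$, so that $r_a+r_p=2a$ and $r_ar_p=al$. The first and second divided differences of $u^{-2}$ are $-2a^2l$ and $alr(2a+r)$, where $r=l/(1+\epsilon\cos\chi)$. Therefore

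$$\lambda=\frac{l-(3+\epsilon^2)M}{l^2\,(M-\Lambda a^2l/3)},\qquad \bar H=1-2x(3+\epsilon\cos\chi)-\frac{\Lambda\lambda}{3}\,a\,l\,r\,(2a+r). \tag{31}$$

The condition $A_p<A_a$ means $M>\Lambda a^2l/3$, so the numerator of $\lambda$ is also positive. The product $\Lambda\lambda$ then increases strictly with $\Lambda$. Hence the exact advance at fixed $M$, $l$ and $\epsilon$ is a strictly increasing function of $\Lambda$, over the whole range in which the orbit exists.

The means of $r$ and $r^2$ over $\chi$ are $a\sqrt{1-\epsilon^2}$ and $a^2\sqrt{1-\epsilon^2}$. For every bound orbit and either sign of $\Lambda$, equation (15) thus gives

$$\Delta\varphi\ge2\pi\left[1-\frac{6M}{l}-\Lambda\lambda\,a^3l\sqrt{1-\epsilon^2}\right]^{-1/2}. \tag{32}$$

At fixed $\epsilon$, the difference between the two sides is of second order in $M/l$ and $\Lambda a^3/M$. To first order,

$$\Delta\varphi-2\pi\simeq\frac{6\pi M}{l}+\frac{\pi\Lambda a^3\sqrt{1-\epsilon^2}}{M},$$

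in agreement with Kerr, Hauck and Mashhoon [16]. The leading cosmological term in [2] is of order $\Lambda l^2$, and so is too small by a factor of order $M/l$.
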